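\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\LL}{{\mathcal L}}

\begin{document}

\title{Counting and optimization of survivable networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the $k$-vertex-connected spanning subgraphs of an $n$-vertex graph or
digraph, and find a smallest one, in time $2^{O(n\log n)}$ uniformly in $k$.
For arbitrary edge-connectivity requirements not exceeding $k$ we do the same
in time $(2k+3)^n$, up to a polynomial factor. Under the Exponential Time
Hypothesis, the exponent $n\log k$ is optimal when the edges have capacities,
and arbitrary vertex-connectivity requirements admit no such bound.
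\end{abstract}

\maketitle

\section{Introduction}

How does the complexity of finding a cheapest $k$-connected network on $n$
vertices depend on $k$? For edge connectivity, Agrawal, Misra, Panolan and
Saurabh \cite{AMPS} solved this problem in time $2^{O(kn)}$. Their theorem
leaves open whether the exponent has to grow linearly with $k$. It also does
not cover vertex connectivity, or requirements that vary from one pair of
vertices to another. We show that the linear growth can be avoided both for
vertex connectivity and for arbitrary edge-connectivity requirements, by
applying a simplicial resolution to the set of insufficiently connected
subgraphs.

Our algorithms also count the solutions. For connected subgraphs, counting in
time $2^{O(n)}$ is classical, see \cite{Buz}, \cite{BHKK}. For recent exact
algorithms whose parameter is the number of chosen edges, see \cite{FML},
\cite{KT}, \cite{KK}; a $k$-connected spanning subgraph has at least $kn/2$
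edges.
\medskip

Let $G=(V,E)$ be a loopless graph or digraph with $n$ vertices and $m$ edges.
We identify its spanning subgraphs with the subsets $H\subset E$. The
{\em enumerator} of a class of subgraphs is the polynomial
$$Z=\sum_H w^H,\qquad w^H=\prod_{e\in H}w_e ,$$
where $H$ runs over this class and the $w_e$ are independent variables. An
{\em operation} is an addition, subtraction or multiplication in $\Z[w]$. All
our algorithms are deterministic, and spend polynomial time per operation on
bookkeeping.

Let $1\le k<n$. A graph (respectively, digraph) on $V$ is {\em $k$-connected}
if it remains connected (respectively, strongly connected) after the removal of
any set of fewer than $k$ vertices.

\begin{theorem}
\label{vertex}
Let $G$ have no parallel edges $($opposite arcs are allowed$)$. The enumerator
of its $k$-connected spanning subgraphs can be computed in
\begin{enumerate}
\item $2^{O(n)}(nk)^{2n}$ operations if $G$ is a graph;
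\item $2^{O(n)}(nk)^{4n}$ operations if $G$ is a digraph.
\end{enumerate}
The second bound also holds for $k$-arc-connected spanning subdigraphs. The
constants are absolute, so these bounds are $2^{O(n\log n)}$ for all $k$.
\end{theorem}

To our knowledge, the best previous general bounds for vertex connectivity are
those of exhaustive search. For counting, this takes time $2^m$. For
optimization in graphs it takes time $2^{O(kn\log(2n/k))}$, because a minimally
$k$-connected graph has at most $kn$ edges \cite{Mad}. In the worst case both
are $2^{\Theta(n^2)}$.

Now let $G$ be an undirected multigraph whose edges have positive integer
{\em capacities} $c_e$, and let a {\em requirement} $r(u,v)\in\{0,\dots,k\}$ be
given for every unordered pair of vertices. Here $k$ is any natural number. A
subgraph is {\em feasible} if for each pair it admits a flow of value $r(u,v)$
from $u$ to $v$. For unit capacities this means $r(u,v)$ edge-disjoint paths,
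and finding a cheapest feasible subgraph is the general {\em survivable network
design problem}, see \cite{Jain}.

\begin{theorem}
\label{edge}
The enumerator of feasible subgraphs can be computed in
$O\big((m+1)(2k+3)^n\big)$ operations.
\end{theorem}

Call a subgraph {\em admissible} if it belongs to the class considered in
Theorem \ref{vertex} or \ref{edge}.

\begin{corollary}
\label{costs}
Let $T$ be the number of operations in either theorem. The following can be
found in time $T$ times a polynomial in the length of the input, in $W$ and in
$1/\varepsilon$:
\begin{enumerate}
\item for edge costs in $\{0,\dots,W\}$, the number of admissible subgraphs of
each cost, and a cheapest one;
\item for arbitrary non-negative rational costs, an admissible subgraph whose
cost is at most $1+\varepsilon$ times the least one;
\item the probability that a subgraph is admissible, if its edges are present
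independently with given rational probabilities less than $1$.
\end{enumerate}
\end{corollary}

Thus the time $2^{O(n\log n)}$ in Theorem \ref{vertex} suffices for exact
optimization with costs of $O(n\log n)$ binary digits. For longer costs we
obtain only the approximation in item (2).

The Exponential Time Hypothesis (ETH) asserts that for some $\delta>0$ the
problem 3-SAT with $N$ variables cannot be solved in time $O(2^{\delta N})$.

\begin{theorem}
\label{lower}
Assume ETH.
\begin{enumerate}
\item A cheapest feasible subgraph in the setting of Theorem \ref{edge} cannot
be found in time $2^{o(n\log n)}$, even if $k$, $m$ and all costs are bounded
by a suitable fixed power of $n$. In particular, $(2k+3)^n$ cannot be replaced
by $(k+1)^{o(n)}$.
\item Given a graph with edge costs $0$ and $1$ and arbitrary numbers $r(u,v)$,
a cheapest subgraph containing $r(u,v)$ internally vertex-disjoint paths
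between each pair $u,v$ cannot be found in time $2^{o(n^{5/4})}$.
\end{enumerate}
\end{theorem}

So Theorem \ref{vertex} does not extend to arbitrary requirements. Its own
exponent is optimal under ETH up to the factor $\log n$, since the
$2$-connected spanning subgraphs with $n$ edges are the Hamiltonian cycles.

\subsection{Notation}
The symbol $[\,\cdot\,]$ equals $1$ if the enclosed statement is true and $0$
otherwise. Two sets $A,B$ {\em cross} if $A\cap B$, $A\setminus B$ and
$B\setminus A$ are all non-empty. A family of non-empty sets is {\em laminar}
if no two of its members cross.

For a digraph $H$, we denote by $N_H^+(A)$ the set of vertices outside $A$ that
are heads of arcs with tails in $A$. Reversing all arcs gives the definition of
$N_H^-(A)$. A graph is regarded as a symmetric digraph, and then both sets are
denoted by $N_H(A)$.

\subsection{Work plan}
In \S\ref{res} we assign to every inadmissible subgraph a contractible complex
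whose simplices are laminar families of vertex sets. This follows the scheme of
simplicial resolutions of discriminants \cite{Vas}. The use of contractible
complexes to shorten inclusion--exclusion formulas is due to Naiman and Wynn
\cite{NW}. The resulting formula has only $2^{O(n\log n)}$ terms. In
\S\ref{pv} we evaluate each term and prove Theorem \ref{vertex}. In \S\ref{pe}
we sum the terms recursively, and prove Theorem \ref{edge} and Corollary
\ref{costs}. Theorem \ref{lower} is proved in \S\ref{pl}.

\section{Resolution by laminar families}
\label{res}

\subsection{Extreme sets}
Let $h$ be an integer function on the non-empty subsets of $V$. Suppose that
for any crossing sets $A,B$ at least one of the following inequalities holds:
\begin{align}
h(A)+h(B)&\le h(A\cap B)+h(A\cup B), \label{sup}\\
h(A)+h(B)&\le h(A\setminus B)+h(B\setminus A). \label{neg}
\end{align}

\begin{definition} \rm
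A non-empty set $A$ is {\em deficient} if $h(A)>0$. It is {\em extreme} if in
addition $h(A')<h(A)$ for all non-empty $A'\subsetneq A$.
\end{definition}

For edge cuts, extreme sets go back to \cite{WN}.

\begin{lemma}
\label{extreme}
1$)$ If $X$ contains a deficient set, then the maximum of $h$ over the subsets
of $X$ is attained at an extreme set.

2$)$ If two extreme sets $A,B$ cross, then $h(A\cup B)>\max(h(A),h(B))$, and
$A\cup B$ is extreme.
\end{lemma}

\noindent
{\it Proof.} 1. Take a maximizer that is minimal by inclusion.

2. Inequality (\ref{neg}) contradicts the extremality of $A$ and $B$, so
(\ref{sup}) holds. Since $h(A\cap B)$ is less than both $h(A)$ and $h(B)$, we
get the first assertion.

Let $C$ be an extreme set maximizing $h$ over the subsets of $A\cup B$. Then
$h(C)>\max(h(A),h(B))$, so $C$ lies neither in $A$ nor in $B$. Hence it meets
both. If $C$ crossed $A$, the first assertion would give $h(C\cup A)>h(C)$,
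which is impossible. Therefore $A\subset C$. Likewise $B\subset C$, so
$C=A\cup B$. \hfill $\Box$

\subsection{Nested complexes}
For a family $\G$ of non-empty subsets of $V$, let $K(\G)$ be the simplicial
complex whose simplices are the laminar subfamilies of $\G$ (compare the nested
sets of \cite{DP}). Put
$$\sigma(\G)=\sum_{\LL\subset\G,\ \LL\ \mathrm{laminar}}(-1)^{|\LL|},$$
where the empty family is included in the sum. Then
$\sigma(\G)=1-\chi(K(\G))$. This number is $1$ if $\G$ is empty, and $0$ if
$K(\G)$ is contractible.

\begin{definition} \rm
A family of deficient sets is {\em closed} if it contains all deficient subsets
of each of its members.
\end{definition}

\begin{proposition}
\label{contract}
If a closed family $\G$ has an extreme member $U$ that crosses no extreme
member of $\G$, then $K(\G)$ is contractible.
\end{proposition}

\noindent
{\it Proof.} We use induction on $|\G|$. For a member $A\in\G$ that is not
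extreme, let $\G_A$ be the family of its proper deficient subsets. This family
is closed and is smaller than $\G$. By Lemma \ref{extreme}(1), $A$ has extreme
subsets, and all of them are proper. By Lemma \ref{extreme}(2), one that is
maximal by inclusion crosses none of the others. So $K(\G_A)$ is contractible
by the induction hypothesis.

Now delete from $K(\G)$ all vertices that are not extreme, in order of
non-increasing cardinality. When the turn of $A$ comes, all members of $\G_A$
are still present. Every other vertex of the link of $A$ contains $A$ or is
disjoint from it, and so crosses no subset of $A$. Thus this link is the join
of $K(\G_A)$ with another, possibly empty, complex. It is therefore
contractible, and the deletion of $A$ preserves the homotopy type.

The complex left at the end is a cone with vertex $U$. \hfill $\Box$

\begin{corollary}
\label{all}
If $\G$ is the family of all deficient subsets of a set $X\subset V$, then
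$\sigma(\G)=[\G=\emptyset]$.
\end{corollary}

\noindent
{\it Proof.} If $\G\ne\emptyset$, take for $U$ a maximal extreme subset of $X$,
and apply Lemma \ref{extreme} and Proposition \ref{contract}. \hfill $\Box$

\subsection{Vertex separators}
For a digraph $H$ on $V$, put $h^\pm(A)=k-|N_H^\pm(A)|$. The function
$|A\cup N_H^+(A)|$ is submodular, being the cardinality of a union of sets
indexed by the elements of $A$. Hence $h^+$ satisfies (\ref{sup}), and so does
$h^-$.

All sufficiently large sets are deficient for these functions, whatever $H$ is.
We exclude them by setting
$$b(A)=\min(k-1,\ n-2|A|),\qquad
\G^\pm(H)=\{A\ne\emptyset:\ |N_H^\pm(A)|\le b(A)\}.$$
The condition $|N_H^\pm(A)|\le n-2|A|$ says that
$|A|+|A\cup N_H^\pm(A)|\le n$, and so it passes to subsets. Therefore
$\G^\pm(H)$ is a closed family for $h^\pm$.

\begin{proposition}
\label{formula}
For every digraph $H$ on $V$ and every $1\le k<n$,
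$$[H\text{ is $k$-connected}\,]=\sigma(\G^+(H))\,\sigma(\G^-(H)).$$
If $H$ is a graph, then this number is also equal to $\sigma(\G^+(H))$.
\end{proposition}

\noindent
{\it Proof.} Call a partition $V=A\sqcup S\sqcup B$ a {\em separation of order}
$|S|$ if $A$ and $B$ are non-empty and no arc goes from $A$ to $B$. The digraph
is $k$-connected exactly when it has no separation of order less than $k$.

If $C\in\G^\pm(H)$, then at least $|C|\ge1$ vertices lie outside
$C\cup N_H^\pm(C)$. So there is a separation of order $|N_H^\pm(C)|<k$. In
particular, both families are empty if $H$ is $k$-connected.

Otherwise, choose a separation $(A,S,B)$ of the least order $\kappa<k$.
Reversing all arcs if necessary, we may assume that $|A|\le|B|$. Then
$A\in\G^+(H)$. By Lemma \ref{extreme}(1), $A$ contains an extreme set
$U\in\G^+(H)$ with $|N_H^+(U)|\le\kappa$. By the previous paragraph, every
$C\in\G^+(H)$ has $|N_H^+(C)|\ge\kappa$, and hence $|C|\le(n-\kappa)/2$.

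Suppose that an extreme set $C\in\G^+(H)$ crosses $U$. Then
$|U\cup C|<n-\kappa$, and $|N_H^+(U\cup C)|<\kappa$ by Lemma \ref{extreme}(2).
So $U\cup C$, the set $N_H^+(U\cup C)$ and the non-empty set of remaining
vertices form a separation of order less than $\kappa$. This is a
contradiction.

By Proposition \ref{contract}, $\sigma(\G^+(H))=0$. For a graph the two
families coincide, which gives the last assertion. \hfill $\Box$

\section{Proof of Theorem \ref{vertex}}
\label{pv}

\subsection{The list of laminar families}
A laminar family on $V$ is a forest under inclusion, and has at most $2n-1$
members. A depth-first traversal of this forest gives a linear order of $V$ in
which every member is an interval. We call such an order {\em adapted}.

The family is determined by this order and by an arrangement of at most $2n$
pairs of brackets around $n$ letters. Hence there are at most $n!\,2^{O(n)}$
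laminar families. Generating them in this way and removing repetitions by
sorting, we list them, each with an adapted order, in time $n!\,2^{O(n)}$.

\subsection{Graphs}
Multiply the formula of Proposition \ref{formula} by $w^H$, sum over $H$, and
change the order of summation. We get
\begin{equation}
\label{main}
Z=\sum_{\LL}(-1)^{|\LL|}Z_\LL,\qquad
Z_\LL=\sum_{H\subset E}w^H\prod_{A\in\LL}\big[\,|N_H(A)|\le b(A)\,\big],
\end{equation}
where $\LL$ runs over all laminar families on $V$.

To evaluate $Z_\LL$ we cannot afford to store the sets $N_H(A)$. It is enough
to store their cardinalities and one neighbour of each vertex.

\begin{lemma}
\label{scan}
$Z_\LL$ can be computed in $O\big((m+1)(n+1)^nk^{2n}\big)$ operations.
\end{lemma}

\noindent
{\it Proof.} We may assume that $b(A)\ge0$ for all $A\in\LL$, since otherwise
$Z_\LL=0$. Identify $V$ with $\{1,\dots,n\}$ by an adapted order. Write the
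edges as pairs $(u,v)$ with $u<v$, and process them in lexicographic order.

The {\em state} of a set $H$ of processed edges consists of the numbers
$\nu(A)=|N_H(A)|$, $A\in\LL$, and $\lambda(s)$, $s\in V$. Here $\lambda(s)$ is
the greatest neighbour of $s$ in $H$, or $0$ if there is none.

Let $(u,v)$ be the next edge. We claim that the state of $H\cup\{(u,v)\}$ is
determined by that of $H$. By the order of processing, all neighbours of $v$ in
$H$ are less than $u$, and all neighbours of $u$ are less than $v$. So the new
values of $\lambda(v)$ and $\lambda(u)$ are $u$ and $v$ respectively.

If $A$ contains both or neither of $u,v$, then $N_H(A)$ does not change. Let
$u\in A$ and $v\notin A$. Then $\nu(A)$ increases by one unless $v$ already has
a neighbour $t\in A$. For such a neighbour $t\le\lambda(v)<u$, and hence
$\lambda(v)\in A$, because $A$ is an interval. Thus $\nu(A)$ increases exactly
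when the old value of $\lambda(v)$ is not in $A$. In the same way, if $v\in A$
and $u\notin A$, then $\nu(A)$ increases exactly when the old value of
$\lambda(u)$ is not in $A$. This proves the claim.

For each state we maintain the sum of $w^H$ over all $H$ having this state. The
numbers $\nu(A)$ never decrease, so we discard a state as soon as some $\nu(A)$
exceeds $b(A)$. At most $(n+1)^nk^{2n}$ states remain, and each edge costs
$O(1)$ operations per state. At the end, the sum over all states is $Z_\LL$.
\hfill $\Box$
\medskip

Formula (\ref{main}) and Lemma \ref{scan} prove item (1) of Theorem
\ref{vertex}.

\subsection{Digraphs}
Now Proposition \ref{formula} expresses $Z$ as a sum over pairs of laminar
families $(\LL^+,\LL^-)$, with signs $(-1)^{|\LL^+|+|\LL^-|}$. The term of such
a pair enumerates the subgraphs with $|N_H^\pm(A)|\le b(A)$ for all
$A\in\LL^\pm$.

Choose orders $\prec^+$ and $\prec^-$ adapted to the two families. Sort the
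arcs by their tails under $\prec^+$, and sort the arcs with a common tail by
their heads under $\prec^-$. Then the arcs entering any vertex appear in the
$\prec^+$-order of their tails. The arcs leaving any vertex appear in the
$\prec^-$-order of their heads.

A state now records the numbers $|N_H^\pm(A)|$, $A\in\LL^\pm$. For each vertex
$s$ it also records the tail $\lambda^+(s)$ of the last chosen arc entering
$s$, and the head $\lambda^-(s)$ of the last chosen arc leaving $s$; a missing
value is denoted by a symbol outside $V$. By the interval argument of Lemma
\ref{scan}, adding the next arc $(u,v)$ has the following effect:
\begin{itemize}
\item for $A\in\LL^+$, the number $|N_H^+(A)|$ increases exactly when $u\in A$,
$v\notin A$ and $\lambda^+(v)\notin A$;
\item for $A\in\LL^-$, the number $|N_H^-(A)|$ increases exactly when $v\in A$,
$u\notin A$ and $\lambda^-(u)\notin A$.
\end{itemize}
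There are at most $(n+1)^{2n}k^{4n}$ states and $(n!)^22^{O(n)}$ pairs of
families. This proves item (2).

Finally, fix a vertex $z$. A digraph is $k$-arc-connected if and only if every
non-empty $A\subset V\setminus\{z\}$ has $d^+(A)\ge k$ leaving arcs and
$d^-(A)\ge k$ entering arcs. The functions $k-d^\pm$ satisfy (\ref{sup}). Apply
Corollary \ref{all} to both of them with $X=V\setminus\{z\}$, and multiply the
two identities. We again obtain a sum over pairs of laminar families. Its terms
are computed as above, with states consisting only of the numbers
$d^\pm(A)<k$, $A\in\LL^\pm$. \hfill $\Box$

\section{Proof of Theorem \ref{edge}}
\label{pe}

\subsection{The deficiency function}
For $A\subset V$, let $p(A)$ be the greatest of the numbers $r(u,v)$ with
$u\in A$ and $v\notin A$; put $p(\emptyset)=p(V)=0$. Let $d_H(A)$ be the total
capacity of the edges of $H$ with exactly one end in $A$. By the max-flow
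min-cut theorem, $H$ is feasible if and only if the function $h=p-d_H$ has no
deficient sets. The next fact is standard, cf.\ \cite{Jain}.

\begin{lemma}
\label{skew}
For any crossing $A,B$, the function $p-d_H$ satisfies $($\ref{sup}$)$ or
$($\ref{neg}$)$.
\end{lemma}

\noindent
{\it Proof.} The function $-d_H$ satisfies both inequalities, as one checks
edge by edge. So it suffices to consider $p$. Let $p_1,p_2,p_3,p_4$ be its
values on $A\cap B$, $A\setminus B$, $B\setminus A$ and $V\setminus(A\cup B)$;
note that $p_4=p(A\cup B)$. Locating the ends of the pairs that realize $p(A)$
and $p(B)$, we find
$$p(A)\le\max(p_1,p_2),\quad p(A)\le\max(p_3,p_4),$$
$$p(B)\le\max(p_1,p_3),\quad p(B)\le\max(p_2,p_4).$$
If the least of the four values is $p_1$ or $p_4$, then
$p(A)+p(B)\le p_2+p_3$. If it is $p_2$ or $p_3$, then $p(A)+p(B)\le p_1+p_4$.
\hfill $\Box$

\subsection{Recursion over subsets}
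Instead of listing the laminar families, we split off one maximal member at a
time, much as connected components are split off in \cite{Buz}.

Let $U\subset V$, let $H$ be a set of edges with both ends in $U$, and let
$x\in\{0,\dots,k\}^U$. The number $x_u$ stands for the capacity of the edges
joining $u$ to the outside of $U$. Write $x(C)=\sum_{u\in C}x_u$. Let
$\G(H,x)$ be the family of non-empty sets $C\subset U$ such that
\begin{equation}
\label{load}
x(C)+d_H(C)<p(C).
\end{equation}
Put
$$P_U(x)=\sum_H w^H\sigma(\G(H,x)),\qquad P_\emptyset=1 .$$
By Lemma \ref{skew} and Corollary \ref{all}, the required enumerator is
$P_V(0)$.

For $U\ne\emptyset$, expand $\sigma$ as a sum over laminar families $\LL$, and
write $P_U=F_U+Q_U$. Here $F_U$ collects the terms with $U\notin\LL$, and $Q_U$
those with $U\in\LL$. The set $U$ crosses none of its subsets, and $d_H(U)=0$.
Therefore
\begin{equation}
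\label{recQ}
Q_U(x)=-\big[\,x(U)<p(U)\,\big]\,F_U(x).
\end{equation}

For an edge $e$ with both ends in $U$, let $x^e$ be obtained from $x$ by adding
$c_e$ at both ends of $e$ and then replacing any value greater than $k$ by $k$.
Define an operator on functions of $x$ by
$$(T_e\varphi)(x)=\varphi(x)+w_e\,\varphi(x^e).$$
These operators commute. For $B\subset U$, let $T_B^U$ be the product of the
$T_e$ over all edges between $B$ and $U\setminus B$. Functions such as $Q_B$ and
$P_{U\setminus B}$ are regarded as functions of $x\in\{0,\dots,k\}^U$ by
restricting $x$.

\begin{lemma}
For any $v\in U$,
\begin{equation}
\label{recF}
F_U=T^U_{\{v\}}\,P_{U\setminus\{v\}}
+\sum_{v\in B\subsetneq U}T_B^U\big(Q_B\cdot P_{U\setminus B}\big).
\end{equation}
\end{lemma}

\noindent
{\it Proof.} Consider a term of $F_U$, given by a pair $(H,\LL)$. Suppose first
that $v$ lies in a member of $\LL$, and let $B\subsetneq U$ be the largest such
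member. Then $\LL$ is the union of a laminar family on $B$ containing $B$ and a
laminar family on $U\setminus B$. Every such pair of families arises exactly
once.

Split $H$ into the part $H_1$ inside $B$, the part $H_2$ inside $U\setminus B$,
and the part $H_3$ between them. Let $x'_u$ be the sum of $x_u$ and the
capacities of the edges of $H_3$ at $u$. The left side of (\ref{load}) equals
$x'(C)+d_{H_1}(C)$ for $C\subset B$, and $x'(C)+d_{H_2}(C)$ for
$C\subset U\setminus B$. Since $p\le k$, truncating the coordinates of $x'$ at
$k$ does not affect these inequalities.

Thus, for fixed $B$ and $H_3$, the terms add up to $w^{H_3}$ times the value of
$Q_B\cdot P_{U\setminus B}$ at the truncated vector $x'$. Summation over $H_3$
is the application of $T_B^U$.

If $v$ lies in no member of $\LL$, then $\LL$ is an arbitrary laminar family on
$U\setminus\{v\}$. The same computation gives the first summand of
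(\ref{recF}). \hfill $\Box$
\medskip

Using (\ref{recF}) and (\ref{recQ}), we tabulate $F_U$, $Q_U$ and $P_U$ in order
of increasing $|U|$. One application of $T_e$ costs $O((k+1)^{|U|})$
operations. Hence the total number of operations is at most a constant times
$$\sum_{U\subset V}(m+1)\,2^{|U|}(k+1)^{|U|}=(m+1)(2k+3)^n .$$
Theorem \ref{edge} is proved. \hfill $\Box$

\subsection{Proof of Corollary \ref{costs}}
Every intermediate value in our algorithms is a signed sum of monomials $w^H$,
indexed by a subgraph and by one or two laminar families. So it is multilinear,
and the sum of the absolute values of its coefficients is at most
$2^{m+O(n\log n)}$.

1. Substitute for $w_e$ the power of a variable $y$ whose exponent is the cost
of $e$. The intermediate values become polynomials of degree at most $mW$ whose
coefficients have $O(m+n\log n)$ digits. The coefficients of the result are the
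required numbers. To find a cheapest subgraph, go through the edges and delete
an edge whenever this does not increase the optimum. Each remaining edge
belongs to all remaining optimal subgraphs, so these edges form one.

2. Try all values $\gamma$ for the greatest cost of an edge in an optimal
subgraph, and delete the more expensive edges. If $\gamma=0$, apply item (1)
directly. Otherwise, round the costs up to multiples of $\varepsilon\gamma/m$
and apply item (1) with $W=\lceil m/\varepsilon\rceil$. For the correct
$\gamma$ the error is at most $\varepsilon\gamma$, and $\gamma$ does not exceed
the optimum.

3. If the probabilities are $\pi_e$, substitute $w_e=\pi_e/(1-\pi_e)$ and
multiply the result by $\prod_e(1-\pi_e)$. By multilinearity, all fractions
that occur have polynomial length. \hfill $\Box$

\section{Lower bounds}
\label{pl}

By the sparsification lemma \cite{IPZ}, ETH implies that satisfiability of
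formulas with at most three literals per clause and $N$ occurrences of literals
in total cannot be decided in time $2^{o(N)}$.

As in \cite{Tov}, replace the occurrences of each variable by distinct new
variables, tied together by a cycle of implications. This increases $N$ by a
constant factor. So we may assume that every variable occurs exactly three
times: twice with one sign and once with the other.

\subsection{Proof of item (1) of Theorem \ref{lower}}
Introduce an unknown with values in $\{0,1\}$ for each occurrence of a literal.
For each variable write the equation $\xi+\xi'+2\xi''=2$, where $\xi$ and
$\xi'$ correspond to its two occurrences of equal sign. For each clause write
the equation stating that its unknowns, together with two new ones, add up to
$3$. This system is solvable exactly when the formula is satisfiable. All its
left sides are at most $5$.

We pack the equations into digits, as in the usual reduction to subset sum. Put
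$g=\lceil\log_2N\rceil$. Divide the clause equations, and separately the
variable equations, into $\Theta(N/g)$ groups of at most $g$ equations. Add up
the equations of each group with multipliers $1,6,\dots,6^{g-1}$. There are no
carries, so each group $v$ is equivalent to a single equation. We write it as
$\sum\alpha(\xi)\xi=a_v$ for a clause group, and as $\sum\beta(\xi)\xi=a_v$ for
a variable group. Put $\beta(\xi)=0$ if $\xi$ occurs in no variable equation.

Let $\Lambda=N^{O(1)}$ be the least power of two that is at least $5g\,6^g$.
Each $a_v$ is less than $\Lambda$. So is any sum of the numbers $\alpha(\xi)$,
or of the numbers $\beta(\xi)$, over unknowns of one group.

The vertices of our multigraph are the groups and one more vertex $z$. An
unknown $\xi$ gives an edge of capacity $\alpha(\xi)+2\Lambda\beta(\xi)$. This
edge joins the two groups containing $\xi$, or joins its only group to $z$.
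For each power of two $2^i\le\Lambda$, we also join $z$ to every clause group by
an edge of capacity $2\Lambda\cdot2^i$, and to every variable group by an edge
of capacity $2^i$. Put
$$D_v=a_v+2\Lambda^2\ \text{ for clause groups},\qquad
D_v=\Lambda+2\Lambda a_v\ \text{ for variable groups}.$$

In a subgraph, the total capacity at a clause group $v$ has the form
$\sum\alpha(\xi)\xi+2\Lambda\big(s+\sum\beta(\xi)\xi\big)$. At a variable group
it has the form $\big(s+\sum\alpha(\xi)\xi\big)+2\Lambda\sum\beta(\xi)\xi$. In
both cases $s$ can be any integer in $[0,2\Lambda)$, independently for different
groups. Reducing modulo $2\Lambda$, we see that this capacity can be made equal
to $D_v$ exactly when the equation of $v$ holds. Hence the formula is
satisfiable if and only if some subgraph has capacity exactly $D_v$ at each
$v\ne z$.

Let the cost of each edge be its capacity times the number of its ends other
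than $z$. The cost of a subgraph is then the sum of its capacities at all
$v\ne z$. Finally, put $D=\max_vD_v$, and join each $v\ne z$ to $z$ by one more
edge, of capacity $D$ and cost $0$. Set $r(v,z)=D+D_v$, and let all other
requirements be zero.

We may assume that all edges of cost $0$ are chosen. A set of two or more
vertices not containing $z$ is then not deficient, since its cut has capacity
at least $2D$. So feasibility means that the other chosen edges have capacity
at least $D_v$ at each $v\ne z$. Thus a feasible subgraph of cost at most
$\sum_vD_v$ exists exactly when the formula is satisfiable.

Here $n=\Theta(N/\log N)$, while $k=2D$, $m$ and all costs are $n^{O(1)}$. An
algorithm with running time $2^{o(n\log n)}=2^{o(N)}$ would contradict ETH.
\hfill $\Box$

\subsection{Proof of item (2) of Theorem \ref{lower}}
Let $\Gamma$ be the graph whose $N$ nodes are the occurrences of literals. Two
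nodes are adjacent if they lie in the same clause or are opposite literals. All
degrees in $\Gamma$ are between $1$ and $4$. The formula is satisfiable if and
only if $\Gamma$ has an independent set with one node in each clause. So it
suffices to find the least size of a vertex cover of $\Gamma$.

Put $q=\lceil N^{1/5}\rceil$. Divide the nodes into $O(N/q)$ classes of size at
most $q$. Let $X$ be the set of classes, and $x(u)$ the class of a node $u$.
Divide the edges of $\Gamma$ into $O(N/q)$ groups $E_i$ of size at most $q$.
Let $X_i\subset X$ be the set of classes of the ends of the edges of $E_i$.

Say that two distinct nodes {\em conflict} if, for some $i$, one of them is an
end of an edge of $E_i$ and the class of the other belongs to $X_i$. In each of
these two roles a node has at most $8q^2$ conflicts. So the greedy algorithm
gives a colouring $y$ of the nodes by a set $Y$ of $O(q^2)$ colours in which
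conflicting nodes have different colours. Nodes of the same class conflict,
hence the pairs $(x(u),y(u))$ are distinct. Moreover, if $uv\in E_i$, then
$y(u)\ne y(v)$, and
\begin{equation}
\label{rect}
x(u')\in X_i\ \text{ and }\ y(u')\in\{y(u),y(v)\}
\quad\Longleftrightarrow\quad u'\in\{u,v\}.
\end{equation}

We now build the network, using padding by common neighbours as in \cite{KKL}.
Its vertices are the elements of $X\sqcup Y$, a vertex $s_i$ for each group
$E_i$, and a vertex $t_J$ for each two-element set $J\subset Y$. Each node $u$
gives an edge $x(u)y(u)$ of cost $1$. The following edges have cost $0$:
\begin{itemize}
\item all edges of the complete graph on the vertices $s_i$ and $t_J$;
\item the edges from $s_i$ to $(X\sqcup Y)\setminus X_i$;
\item the edges from $t_J$ to $(X\sqcup Y)\setminus J$.
\end{itemize}
For each edge $uv\in E_i$ take $J=\{y(u),y(v)\}$, and put $r(s_i,t_J)=\ell+2$,
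where $\ell$ is the number of common neighbours of $s_i$ and $t_J$. All other
requirements are zero.

Again we may assume that all edges of cost $0$ are chosen. The edge $s_it_J$
and the common neighbours provide $\ell+1$ paths. So the requirement is met
exactly when some path from $s_i$ to $t_J$ avoids this edge and all common
neighbours. The vertices left for such a path are those of $J$, which are
adjacent to $s_i$, and those of $X_i$, which are adjacent to $t_J$. Hence it
exists if and only if an edge between $X_i$ and $J$ is chosen. By (\ref{rect}),
this means that the edge of $u$ or the edge of $v$ is chosen.

Thus the least cost equals the least size of a vertex cover of $\Gamma$. The
network has $n=O(N/q+q^4)=O(N^{4/5})$ vertices, so the running time
$2^{o(n^{5/4})}$ would contradict ETH. \hfill $\Box$

\section{Two problems}

1. Can the $k$-connected spanning subgraphs of a graph be counted in time
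$(k+1)^{O(n)}$, as in the case of edge connectivity?

2. The proof of Theorem \ref{lower}(1) uses large capacities. For simple graphs
with unit capacities and unit costs, can a cheapest feasible subgraph be found
in time $2^{O(n)}$, with a constant independent of the requirements?

\end{document}
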